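\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{{\rm P}}
\newcommand{\EQ}{{\rm E}}
\newcommand{\U}{\mathbf{U}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\Sab}{\mathcal{S}_{\alpha,\beta}}
\newcommand{\eqd}{\stackrel{(d)}{=}}
\newcommand{\uxi}{\underline{\xi}}

\begin{document}

\title[A Ciesielski--Taylor identity with two-sided jumps]{A Ciesielski--Taylor identity for positive self-similar Markov processes with two-sided jumps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kyprianou and Patie proved a Ciesielski--Taylor identity for positive self-similar Markov processes with no positive jumps, under a condition on the largest root of the Laplace exponent. We remove both restrictions. For every positive self-similar Markov process, and for each of its self-similar recurrent extensions, we construct from the Wiener--Hopf factors a second such process whose occupation times have the laws of the exit times of the first. The identity holds jointly with the overshoot and has a version for every starting point. As a special case, the time taken by a Cauchy process in $\R^d$ to leave the unit ball from its centre has the law of the total time spent in the unit ball by a Cauchy process in $\R^{d+1}$.
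\end{abstract}

\maketitle

\section{Introduction}

Let $Q^{(d)}$ be the law of a Bessel process $X$ of dimension $d>0$ issued from the origin, and let $T_a$ be the time at which it first exceeds $a>0$. Ciesielski and Taylor \cite{CT} discovered, for integer $d$, that
\begin{equation}\label{eq:ct}
\left(T_a,\,Q^{(d)}\right)\eqd\left(\int_0^\infty \I_{\{X_s\le a\}}\,ds,\;Q^{(d+2)}\right).
\end{equation}
The case of real $d$ is due to Getoor and Sharpe \cite{GS}, and a proof by the Ray--Knight theorems to Yor \cite{Yor}. Biane \cite{Biane} found the corresponding statement for pairs of linear diffusions; see also Comtet and Tourigny \cite{CoTo}. Versions with jumps appear in Bertoin \cite{Be92}, for spectrally one-sided L\'evy processes, and in Carmona, Petit and Yor \cite{CPY}, for saw-tooth processes.

Bessel and saw-tooth processes are positive self-similar Markov processes. This means that, for some $\alpha>0$ and all $c,x>0$, the process $(cX_{c^{-\alpha}t})_{t\ge0}$ with $X_0=x$ has the law of $X$ started at $cx$. By Lamperti's theorem \cite{La}, up to the time $\zeta=\inf\{t>0:X_t=0\}$ such a process can be written as
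\begin{equation}\label{eq:lamperti}
\log X_t=\xi_{A_t},\qquad A_t=\inf\Big\{s\ge0:\int_0^s e^{\alpha\xi_r}dr>t\Big\},
\end{equation}
where $\xi$ is a possibly killed L\'evy process. Suppose that $\xi$ is spectrally negative and that the largest root $\theta$ of its Laplace exponent $\psi$ is less than $\alpha$. Kyprianou and Patie \cite{KP} showed that \eqref{eq:ct} then holds with, on the left, the process associated with $\psi$ that leaves $0$ continuously and, on the right, the process associated with
\begin{equation}\label{eq:T}
\mathcal T_\alpha\psi(u)=\frac{u}{u+\alpha}\,\psi(u+\alpha).
\end{equation}
To our knowledge this has remained the most general identity of its kind for self-similar processes. The map \eqref{eq:T} was studied further by Chazal, Kyprianou and Patie \cite{CKP}. Patie and Savov \cite{PS} applied it to exponential functionals of certain processes with two-sided jumps. For a general L\'evy process, however, $\psi(u+\alpha)$ is not even defined.

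We prove here that no assumption on $\xi$ is needed. In the basic case the right transformation shifts the descending Wiener--Hopf factor of $\psi$ by $\alpha$ and leaves the ascending factor alone. A rational correction then takes care of every self-similar recurrent extension, including those that leave $0$ by a jump. We also match the position at first passage with a functional of the second process, and we allow any starting point.

The mechanism is that the Green operators of the two problems are products of the same factors, taken in a different cyclic order. They are therefore intertwined, and Kac's moment formula gives the result. Interchanging two factors is the idea of the classical Darboux transformation. Intertwinings between self-similar semigroups go back to \cite{CPY}, and Patie and Sarkar \cite{PSa} construct such relations from Wiener--Hopf factors. The question of when two subordinators are the ladder height processes of one L\'evy process, which we must answer for our pair, is the subject of Vigon's theory of friends \cite{Vi}.

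Section 2 constructs the transformation, and Section 3 contains the identity and its proof. In Section 4 we recover the identity of \cite{KP} and treat isotropic stable processes. We also show there that the second process need not be unique, and that the self-decomposability found in \cite{KP} does not survive positive jumps.

\section{The transformation $\Sab$}

Let $\xi$ be a L\'evy process, with law $\P_x$ when started from $x$, which is sent to $-\infty$ at an independent exponential time $\e$ of rate $p\ge0$. Functions on $\R$ are taken to vanish at $-\infty$. We exclude only the unkilled constant process. The \emph{L\'evy exponent} $\psi$ is defined by
\[
\E_0[e^{u\xi_t};\,t<\e]=e^{t\psi(u)}
\]
for imaginary $u$, and also for real $u$ if the value $+\infty$ is allowed.

Let $\phi_+$ and $\phi_-$ be the Laplace exponents of the ascending and descending ladder height subordinators. In the compound Poisson case we take weak ladder heights on one side and strict ones on the other. These are non-zero Bernstein functions, possibly constant, and the corresponding potential measures $U_\pm$ have Laplace transforms $1/\phi_\pm$. Put
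\[
N=(-\infty,0],\qquad \tau=\inf\{t\ge0:\xi_t>0\},\qquad \U_\pm f(x)=\int_{[0,\infty)}f(x\pm y)\,U_\pm(dy),
\]
and let $S$ and $I$ be the supremum and infimum of $\xi-\xi_0$ over $[0,\e)$. We use four facts from fluctuation theory, for which our general reference is \cite[Chapter VI]{Be96}.

\begin{enumerate}
\item[(F1)] With a suitable normalisation, $\psi(u)=-\phi_+(-u)\phi_-(u)$ for $u\in i\R$. Every pair of Bernstein functions satisfying this identity has the form $(c\phi_+,\phi_-/c)$. This uniqueness is classical for $p>0$, and is \cite[Theorem 1]{DSTW} for $p=0$. The choice of $c$ will play no role.

\item[(F2)] If $\phi_+(0)>0$ then $S$ has law $\phi_+(0)U_+$, and otherwise $S=\infty$ a.s. The same holds for $-I$ with $\phi_-$ and $U_-$.

\item[(F3)] For Borel $f\ge0$ and $x\in\R$,
\[
\E_x\int_0^\tau f(\xi_t)\,dt=\U_+(\I_N\U_-f)(x),\qquad \E_x\int_0^\infty f(\xi_t)\,dt=\U_+\U_-f(x).
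\]
See \cite[Theorem VI.20]{Be96}. For $p>0$ this says that $\xi_{\e-}-\xi_0-S$ is independent of $S$ and distributed as $I$. The case $p=0$ follows by monotone convergence.

\item[(F4)] For $x\le0$, the measure $\nu_x=\P_x(\xi_\tau\in\cdot\,;\tau<\infty)$ is the unique measure on $[0,\infty)$ such that
\[
\nu_x*U_+=\I_{(0,\infty)}\cdot(\delta_x*U_+).
\]
Indeed, $\xi$ and its ascending ladder height process pass above $0$ at the same position. The equation is the strong Markov property of the latter at that moment, and uniqueness follows by taking Laplace transforms.
\end{enumerate}

Fix $\alpha>0$. We call $\beta$ \emph{admissible} if
\[
0\le\beta<\alpha\quad\text{and}\quad\psi(\beta)\le0.
\]
Thus $\beta=0$ is always admissible. For admissible $\beta$ define
\begin{equation}\label{eq:star}
\phi_+^*(\lambda)=\frac{\lambda}{\lambda+\beta}\,\phi_+(\lambda),\qquad
\phi_-^*(\lambda)=\frac{\lambda+\alpha-\beta}{\lambda+\alpha}\,\phi_-(\lambda+\alpha),
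\end{equation}
where both fractions equal $1$ when $\beta=0$. Note that $\phi_-^*(0)>0$.

\begin{lemma}\label{lem:transf}
For every L\'evy exponent $\psi$ and every admissible $\beta$,
\[
\Sab\psi(u):=-\phi_+^*(-u)\,\phi_-^*(u),\qquad u\in i\R,
\]
is a L\'evy exponent, and its Wiener--Hopf factors are $\phi_+^*$ and $\phi_-^*$. If $\beta>0$, then moreover $\phi_+(0)>0$.
\end{lemma}

\begin{proof}
We write $\widehat\mu(u)=\int e^{ux}\mu(dx)$. We first show that
\[
\chi(u)=-\phi_+(-u)\phi_-(u+\alpha)
\]
is a L\'evy exponent. Recall that a continuous function on $i\R$ which is a pointwise limit of L\'evy exponents is again one, by L\'evy's continuity theorem. The Wiener--Hopf factors of $\psi-q$ are the bivariate ladder exponents $\kappa_\pm(q,\cdot)$, which tend to $\phi_\pm$ as $q\downarrow0$. So for this step we may assume that $p>0$.

Consider the killed random walk $(\xi_{k/n})_{k\ge0}$ under $\P_0$. Its step distribution $\mu$ has mass $e^{-p/n}$. Let $A$, on $[0,\infty)$, and $B$, on $(-\infty,0)$, be the defective laws of its first weak ascending and first strict descending ladder heights. The Wiener--Hopf factorisation for random walks \cite[Sections XII.3 and XVIII.3]{Fe} reads
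\[
\mu=A+B-A*B.
\]
Since $\mu\ge0$, we have $A*B\le A$ on $[0,\infty)$ and $A*B\le B$ on $(-\infty,0)$. Put $B_\alpha(dx)=e^{\alpha x}B(dx)$. Then
\begin{align*}
A*B_\alpha&\le A*B\le A&&\text{on }[0,\infty),\\
A*B_\alpha&=e^{\alpha x}\big((e^{-\alpha\cdot}A)*B\big)\le e^{\alpha x}(A*B)\le B_\alpha&&\text{on }(-\infty,0).
\end{align*}
Hence $\mu_\alpha=A+B_\alpha-A*B_\alpha$ is a positive measure. Its mass is $1-(1-\widehat A(0))(1-\widehat B(\alpha))\le1$, so $n(\widehat\mu_\alpha-1)$ is the exponent of a killed compound Poisson process. The maximum $S_n$ and the minimum $I_n$ of the walk are geometric sums of ladder heights, and $(1-\widehat A(0))(1-\widehat B(0))=1-e^{-p/n}$. Therefore
\[
n(\widehat\mu_\alpha(u)-1)=-n(1-\widehat A(u))(1-\widehat B(u+\alpha))
=-\frac{n(1-e^{-p/n})}{\E_0[e^{uS_n}]\,\E_0[e^{(u+\alpha)I_n}]}.
\]
By right-continuity, $S_n\to S$ and $I_n\to I$ a.s. By (F2) and the relation $p=\phi_+(0)\phi_-(0)$, the right-hand side tends to $\chi(u)$. Thus $\chi$ is a L\'evy exponent. Together with (F1), this settles the case $\beta=0$.

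Now let $\beta>0$. Then $e^{\beta\xi}$ is a supermartingale, so $\P_0(S>y)\le e^{-\beta y}$. By (F2), $\phi_+(0)>0$, and
\[
\int_0^\infty e^{-t\phi_+(-s)}dt=\int e^{sy}U_+(dy)<\infty,\qquad s<\beta.
\]
Hence $\phi_+(-s)>0$ for $s<\beta$, and by monotone convergence $\phi_+(\cdot-\beta)$ is a Bernstein function. It follows that $\chi$ is analytic in the strip $-\alpha<\operatorname{Re}u<\beta$ and continuous on its closure, with $\chi(-\alpha)\le0$ and $\chi(\beta)\le0$. A law whose characteristic function is analytic in such a strip has the corresponding exponential moments, and Fatou's lemma gives the two endpoints. So the L\'evy--Khintchine formula for $\chi$, with Gaussian coefficient $\sigma^2$ and L\'evy measure $\Pi_\chi$, is valid on the closed strip.

Take the second divided difference of that formula at the points $-\alpha$, $\beta$ and $u\in i\R$. This operation annihilates affine functions and sends $z\mapsto z^2$ to $1$. It sends $z\mapsto e^{zx}$ to
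\[
\int_0^xe^{uy}k(x-y)\,dy,\qquad\text{where}\quad k(y)=\frac{e^{\beta y}-e^{-\alpha y}}{\alpha+\beta}.
\]
We obtain
\begin{align*}
\frac{\chi(u)}{(u-\beta)(u+\alpha)}
&=\frac{\sigma^2}{2}+\int_\R\Pi_\chi(dx)\int_0^xe^{uy}k(x-y)\,dy\\
&\quad+\frac1{\alpha+\beta}\left(\frac{|\chi(\beta)|}{\beta-u}+\frac{|\chi(-\alpha)|}{\alpha+u}\right).
\end{align*}
Since $k(y)$ has the sign of $y$, the right-hand side is $\widehat F(u)$ for a positive measure $F$. Taking $u=0$ shows that $F$ has finite mass $-\chi(0)/(\alpha\beta)$. As $u(u+\alpha-\beta)=(u-\beta)(u+\alpha)+\alpha\beta$, we conclude that
\[
\Sab\psi(u)=\frac{u(u+\alpha-\beta)}{(u-\beta)(u+\alpha)}\,\chi(u)
=\chi(u)-\chi(0)+\alpha\beta\int_\R(e^{uy}-1)F(dy),
\]
which is a L\'evy exponent.

By (F1), it remains to check that $\phi^*_\pm$ are Bernstein functions. The Bernstein functions are the finite functions of the form $\phi(\lambda)=\lambda\big(c+\int_0^\infty e^{-\lambda y}m(y)dy\big)$, with $c\ge0$ and $m\ge0$ non-increasing. Replacing $m(y)$ by $e^{-\beta y}m(y)$ gives the known fact (see \cite{CKP}) that $\mathcal T_\beta\phi(\lambda)=\lambda\phi(\lambda+\beta)/(\lambda+\beta)$ is Bernstein too. Finally, $\phi_+^*=\mathcal T_\beta[\phi_+(\cdot-\beta)]$ and $\phi_-^*=(\mathcal T_\beta\phi_-)(\cdot+\alpha-\beta)$.
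\end{proof}

\section{Ciesielski--Taylor identity}

We first describe the processes. For $x>0$, let $\Q_x^\psi=\Q_x^{\psi,0}$ be the law of the process \eqref{eq:lamperti} started from $x$ and absorbed at $0$. Consider the condition
\begin{equation}\label{eq:E}
\xi\text{ is non-arithmetic},\qquad\phi_+(0)=0,\qquad\phi_+'(0^+)<\infty.
\end{equation}
Under \eqref{eq:E}, $\Q_x^\psi$ converges weakly in the Skorokhod topology, as $x\downarrow0$, to a law $\Q_0^\psi=\Q_0^{\psi,0}$. Under this law $X$ starts at $0$, is positive at all positive times, and is Markov with the same semigroup \cite[Theorem 4]{CKPR}. For non-arithmetic $\xi$ with $S=\infty$, condition \eqref{eq:E} is also necessary for a non-degenerate limit; see \cite{CKPR}.

The admissible $\beta>0$ parametrise the self-similar recurrent extensions of $(X,\Q^\psi)$; see Rivero \cite[Theorems 1 and 2]{Ri07} and Fitzsimmons \cite{Fi}. The extension leaves $0$ continuously if $\psi(\beta)=0$, and by a jump if $\psi(\beta)<0$. We denote its laws by $\Q_x^{\psi,\beta}$, $x\ge0$. Its inverse local time at $0$ is a stable subordinator of index $\beta/\alpha$, so it spends no time at $0$. Its It\^o excursion measure $\n$ can be normalised so that, for some $C\in(0,\infty)$,
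\begin{equation}\label{eq:n}
\n(\sup X>b)=b^{-\beta},\qquad \n\left(\int_0^\zeta f(X_t)\,dt\right)=C\int_0^\infty f(y)\,y^{\alpha-\beta-1}dy.
\end{equation}
The first formula is the scaling property of $\n$. The second is \cite[Lemma 3]{Ri05}; see also \cite[equation (2)]{Ri07}.

Next we describe the functionals. For $a>0$ let
\[
T_a=\inf\{t\ge0:X_t>a\}.
\]
When $\beta=0$ and $X$ is absorbed before it exceeds $a$, we set instead $T_a=\zeta$, so that $X_{T_a}=0$. For the second process we write $\underline X_t=\inf_{t\le s<\zeta}X_s$ and
\[
O_a=\int_0^\zeta\I_{\{X_s\le a\}}\,ds,\qquad J_a=\inf\{\underline X_t:t<\zeta,\ \underline X_t>a\},
\]
with $J_a=0$ if the set is empty. In words, $J_a$ is the lowest level of $X$ after it has left $[0,a]$ for good.

Finally, write $\psi^*=\Sab\psi$, and mark with a star the objects attached to $\psi^*$. We shall need the following operators on functions on $\R$:
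\[
Mf(x)=e^{\alpha x}\I_N(x)f(x),\qquad G=\U_+^*M\U_-^*,\qquad\Lambda=\phi_-^*(0)\U_-^*.
\]
By (F2), $\Lambda f(x)=\E[f(x+\log V)]$, where $V$ is a random variable in $(0,1]$ with
\[
\E[V^u]=\phi_-^*(0)/\phi_-^*(u),\qquad u\ge0.
\]
We denote by $\Q_{xV}^{\psi,\beta}$ the law of the process whose starting point is distributed as $xV$.

\begin{thm}\label{thm:main}
Let $\psi$ be any L\'evy exponent, let $\alpha>0$, and let $\beta\in[0,\alpha)$ satisfy $\psi(\beta)\le0$.
\begin{enumerate}
\item[(i)] For all $a,x>0$,
\[
\left((T_a,X_{T_a}),\ \Q_{xV}^{\psi,\beta}\right)\eqd\left((O_a,J_a),\ \Q_x^{\Sab\psi}\right).
\]
\item[(ii)] Whenever $\Q_0^{\psi,\beta}$ is defined, that is, when $\beta>0$ or \eqref{eq:E} holds, the exponent $\Sab\psi$ satisfies \eqref{eq:E}, and for all $a>0$,
\[
\left((T_a,X_{T_a}),\ \Q_0^{\psi,\beta}\right)\eqd\left(\Big(\int_0^\infty\I_{\{X_s\le a\}}\,ds,\ J_a\Big),\ \Q_0^{\Sab\psi}\right).
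\]
\end{enumerate}
Moreover, the common law of the two times is determined by its moments. The $n$th moment is $n!\,a^{\alpha n}\Lambda G^n1(\log(x/a))$ in case {\rm(i)}, and $n!\,a^{\alpha n}\lim_{y\to-\infty}G^n1(y)$ in case {\rm(ii)}.
\end{thm}

The proof rests on two lemmas, one for each side of the identity. For a bounded Borel function $h$ on $[-\infty,\infty)$, put
\[
Hh(x)=\E_x^*[h(\xi_\tau)],\qquad x\in\R,
\]
where $\xi_\tau=-\infty$ on $\{\tau=\infty\}$.

\begin{lemma}\label{lem:exit}
For $x\in\R$ and bounded Borel $f,h\ge0$,
\[
\EQ_{e^x}^{\psi,\beta}\int_0^{T_1}f(\log X_t)\,dt=Gf(x),\qquad
\EQ_{e^x}^{\psi,\beta}[h(\log X_{T_1})]=Hh(x).
\]
\end{lemma}

\begin{proof}
Both claims are trivial for $x>0$, so let $x\le0$. Put $g=\U_-(e^{\alpha\cdot}f)$, and note that $g(y)\le\|f\|_\infty e^{\alpha y}/\phi_-(\alpha)$.

Suppose that $\beta=0$. Then $U_+^*=U_+$ and $U_-^*(dz)=e^{-\alpha z}U_-(dz)$, so $\I_Ng=M\U_-^*f$. By \eqref{eq:lamperti} and (F3), the first expectation is $\U_+(\I_Ng)(x)=Gf(x)$. The second claim follows from (F4).

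Suppose now that $\beta>0$, and write $\kappa=\phi_+(0)>0$. Let $\nu$ be the law of $\log X_{T_1}$ under $\n$ on the event $\{T_1<\zeta\}$, which has measure $1$. On this event the supremum of the excursion equals its supremum from time $T_1$ onwards. The strong Markov property, (F2) and \eqref{eq:n} therefore give
\begin{equation}\label{eq:nu}
\kappa\,(\nu*U_+)(dy)=\beta e^{-\beta y}\,\ell(dy),
\end{equation}
where $\ell$ is Lebesgue measure on $(0,\infty)$. Using the strong Markov property again, now with (F3), we get
\begin{equation}\label{eq:after}
\n\left(\int_{T_1}^\zeta f(\log X_t)\,dt;\ T_1<\zeta\right)=\int\U_+g\,d\nu=\frac\beta\kappa\int_0^\infty e^{-\beta y}g(y)\,dy.
\end{equation}
On the other hand, by \eqref{eq:n} and Fubini's theorem,
\begin{equation}\label{eq:whole}
\n\left(\int_0^\zeta f(\log X_t)\,dt\right)=C\int_\R e^{(\alpha-\beta)y}f(y)\,dy=C\phi_-(\beta)\int_\R e^{-\beta y}g(y)\,dy.
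\end{equation}
For $f=\I_{[1,2]}$ the left-hand sides of \eqref{eq:after} and \eqref{eq:whole} coincide, and $g$ vanishes on $N$. Hence $C\phi_-(\beta)=\beta/\kappa$. Subtract \eqref{eq:after} from \eqref{eq:whole} for $f$ of compact support, and extend by monotone convergence. This yields
\[
\n\left(\int_0^{T_1\wedge\zeta}f(\log X_t)\,dt\right)=\frac\beta\kappa\,w(0),\qquad
w(y):=e^{\beta y}\int_{-\infty}^ye^{-\beta z}g(z)\,dz,
\]
where $w$ is finite because $\beta<\alpha$. Under $\Q_0^{\psi,\beta}$ the local time at $0$ up to $T_1$ is exponential with mean $1$. By the compensation formula, $\beta w(0)/\kappa$ is thus the expectation of $\int_0^{T_1}f(\log X_t)dt$ under $\Q_0^{\psi,\beta}$. Likewise $\nu$ is the law of $\log X_{T_1}$ under this measure.

Started from $e^x$, the process hits $0$ before $T_1$ with probability $\kappa U_+[0,-x]$, by (F2). Splitting the path at $\zeta$ and using (F3), we find that
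\begin{equation}\label{eq:green}
\EQ_{e^x}^{\psi,\beta}\int_0^{T_1}f(\log X_t)\,dt=\int_{[0,-x]}\big(g(x+y)+\beta w(0)\big)\,U_+(dy),
\end{equation}
and that $\log X_{T_1}$ has law $\eta=\nu_x+\kappa U_+[0,-x]\,\nu$.

It remains to compare these with $G$ and $H$. From \eqref{eq:star},
\[
\frac1{\phi_+^*(\lambda)}=\Big(1+\frac\beta\lambda\Big)\frac1{\phi_+(\lambda)},\qquad
\frac1{\phi_-^*(\lambda)}=\Big(1+\frac\beta{\lambda+\alpha-\beta}\Big)\frac1{\phi_-(\lambda+\alpha)}.
\]
Consequently $U_+^*=U_+*(\delta_0+\beta\ell)$ and $e^{\alpha y}\U_-^*f(y)=g(y)+\beta w(y)$. The function $w$ is a primitive of $g+\beta w$. Hence, for $z\le0$,
\[
(g+\beta w)(z)+\beta\int_z^0(g+\beta w)(y)\,dy=g(z)+\beta w(0).
\]
Setting $z=x+y$ and integrating against $U_+(dy)$ over $[0,-x]$ shows that $Gf(x)$ equals \eqref{eq:green}.

Finally let $W=\delta_x*U_+$. By (F4) and \eqref{eq:nu},
\[
\eta*U_+=\I_{(0,\infty)}W+W(N)\,\beta e^{-\beta y}\ell.
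\]
Convolve with $\delta_0+\beta\ell$. Since $(\beta e^{-\beta y}\ell)*(\delta_0+\beta\ell)=\beta\ell$, we get
\[
\eta*U_+^*=\I_{(0,\infty)}W+\beta\,W(-\infty,y]\,\ell=\I_{(0,\infty)}\cdot(\delta_x*U_+^*).
\]
By Lemma \ref{lem:transf} and (F4) applied to $\psi^*$, it follows that $\eta=\nu_x^*$.
\end{proof}

The next lemma reflects the familiar duality between the future infimum of a L\'evy process after its minimum and the past supremum. We give a direct proof, which needs no regularity assumption.

\begin{lemma}\label{lem:J}
For $x\in\R$ and bounded Borel $h\ge0$,
\[
\EQ_{e^x}^{\psi^*}[h(\log J_1)]=\Lambda Hh(x).
\]
\end{lemma}

\begin{proof}
The variable $J_1$ is unaffected by the time change in \eqref{eq:lamperti}. We may therefore work under $\P_x^*$ with $\uxi_t=\inf_{t\le s<\e}\xi_s$ and $j=\log J_1$. Both sides of the claim define probability measures on $\{-\infty\}\cup[0,\infty)$. It suffices to compare them at $-\infty$ and on $(0,\infty)$.

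If $\phi_+^*(0)=0$, then $\xi$ is unkilled and drifts to $+\infty$, because $\phi_-^*(0)>0$. Neither measure then charges $-\infty$. Otherwise $\xi$ is killed at rate $\phi_+^*(0)\phi_-^*(0)$, and $\uxi_t\uparrow\xi_{\e-}$ as $t\uparrow\e$. By (F3),
\[
\P_x^*(j=-\infty)=\P_x^*(\xi_{\e-}\le0)=\Lambda\big(\phi_+^*(0)\U_+^*\I_N\big)(x).
\]
By (F2), $\phi_+^*(0)\U_+^*\I_N(y)=\P_y^*(\tau=\infty)$, so the masses at $-\infty$ agree.

Now let $h$ vanish outside $(0,\infty)$. The process $\uxi$ is non-decreasing and right-continuous, with $\uxi_{t-}=\xi_{t-}\wedge\uxi_t$. Thus $j>0$ exactly when either $\uxi_0>0$, in which case $j=\uxi_0$, or $\xi_{t-}\le0<\uxi_t$ for some necessarily unique $t$, in which case $j=\uxi_t$. Hence
\[
h(j)=h(\uxi_0)+\sum_{0<t<\e}\I_{\{\xi_{t-}\le0\}}h(\uxi_t),\qquad
h(\xi_\tau)=h(\xi_0)+\sum_{0<t\le\tau}h(\xi_t),
\]
and only jump times of $\xi$ contribute to either sum. By the strong Markov property and (F2), we may replace $h(\uxi_t)$ by $\Lambda h(\xi_t)$ when taking expectations. Write $\Pi f(y)=\int f(y+z)\Pi^*(dz)$, where $\Pi^*$ is the L\'evy measure of $\psi^*$. The compensation formula and (F3) give
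\begin{align*}
\E_x^*[h(j)]&=\Lambda h(x)+\U_-^*\U_+^*(\I_N\Pi\Lambda h)(x),\\
Hh(x)&=h(x)+\U_+^*(\I_N\U_-^*\Pi h)(x).
\end{align*}
Since $\Lambda=\phi_-^*(0)\U_-^*$ and convolutions commute, applying $\Lambda$ to the second line gives the first.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By scaling we may take $a=1$.

(i) By \eqref{eq:lamperti} and (F3),
\[
\EQ_{e^x}^{\psi^*}\int_0^\zeta\I_{\{X_t\le1\}}f(\log X_t)\,dt=Rf(x),\qquad R:=\U_-^*\U_+^*M.
\]
Comparing with $G=\U_+^*M\U_-^*$, we obtain the intertwining
\begin{equation}\label{eq:inter}
R\Lambda=\Lambda G.
\end{equation}
The measure $U_-^*$ is finite. Also $U_+^*[y,y+1]\le U_+^*[0,1]$ for all $y$, so $\U_+^*M1$ is bounded. Hence $G1\le c$ and $R1\le c$ for some constant $c$. In particular $T_1$ and $O_1$ are finite a.s.

Let $\vartheta_t$ be the shift operator. On $\{t<T_1\}$ we have $X_{T_1}=X_{T_1}\circ\vartheta_t$, and on $\{0<X_t\le1\}$ we have $J_1=J_1\circ\vartheta_t$. Therefore, for $n\ge1$ and bounded Borel $h\ge0$,
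\begin{align*}
T_1^n\,h(\log X_{T_1})&=n\int_0^{T_1}\big(T_1^{n-1}h(\log X_{T_1})\big)\circ\vartheta_t\,dt,\\
O_1^n\,h(\log J_1)&=n\int_0^\zeta\I_{\{X_t\le1\}}\big(O_1^{n-1}h(\log J_1)\big)\circ\vartheta_t\,dt.
\end{align*}
Apply the Markov property and induct on $n$, as in Kac's moment formula \cite{FP}, starting from Lemmas \ref{lem:exit} and \ref{lem:J}. For all $n\ge0$ this gives
\begin{equation}\label{eq:kac}
\begin{split}
\EQ_{e^x}^{\psi,\beta}[T_1^n\,h(\log X_{T_1})]&=n!\,G^nHh(x),\\
\EQ_{e^x}^{\psi^*}[O_1^n\,h(\log J_1)]&=n!\,R^n\Lambda Hh(x).
\end{split}
\end{equation}
By \eqref{eq:inter}, $R^n\Lambda=\Lambda G^n$. So the two finite measures
\[
\EQ_{e^xV}^{\psi,\beta}[h(\log X_{T_1});\,T_1\in dt]\qquad\text{and}\qquad\EQ_{e^x}^{\psi^*}[h(\log J_1);\,O_1\in dt]
\]
have the same moments. These are at most $n!\,c^n\|h\|_\infty$, so the measures coincide. This proves (i), with its moment formula.

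(ii) We first check \eqref{eq:E} for $\psi^*$. If $\beta=0$, then $\phi_+^*=\phi_+$. This function has no zero on $i\R\setminus\{0\}$, because $\psi$ has none. If $\beta>0$, then $\phi_+^*(0)=0$ and $(\phi_+^*)'(0^+)=\phi_+(0)/\beta$. Again $\phi_+^*$ has no zero on $i\R\setminus\{0\}$, since $\operatorname{Re}\phi_+\ge\phi_+(0)>0$ there. In both cases $\operatorname{Re}\phi_-^*\ge\phi_-^*(0)>0$ on $i\R$. So $\psi^*$ vanishes on $i\R$ only at $0$, which means that it is non-arithmetic, and \eqref{eq:E} follows.

Next let $\Phi$ be bounded and continuous on $[0,\infty)^2$. We claim that
\[
r(x)=\EQ_x^{\psi,\beta}[\Phi(T_1,X_{T_1})]
\]
tends to $r(0)$ as $x\downarrow0$. If $\beta>0$, this follows from the strong Markov property at $\zeta$, since by scaling $\zeta\to0$ in probability and $\Q_x^{\psi,\beta}(\zeta<T_1)\to1$.

If $\beta=0$, we use the weak convergence of $\Q_x^\psi$. Let $\omega$ be an unbounded c\`adl\`ag path. Suppose that $b>0$ is a continuity point of $a\mapsto T_a(\omega)$ and is not an endpoint of a jump of $\omega$. Then $(T_b,X_{T_b})$ is continuous at $\omega$ for the Skorokhod topology. Indeed, the passage times of approximating paths converge, and at time $T_b$ the path $\omega$ is either continuous or jumps strictly across $b$. For each $\omega$ only countably many $b$ are excluded. By Fubini's theorem there is a level $b$ for which $(T_b,X_{T_b})$ is $\Q_0^\psi$-a.s.\ continuous. This gives the convergence at level $b$, and the claim follows by scaling.

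Under $\Q_0^{\psi^*}$ we have $(O_1,J_1)\circ\vartheta_t=(O_1-t,J_1)$ for $0<t<T_1$, and $0<X_t\to0$ as $t\downarrow0$. Take $V$ independent of $X$. The Markov property, part (i) and bounded convergence give
\[
\EQ_0^{\psi^*}[\Phi(O_1,J_1)]=\lim_{t\downarrow0}\EQ_0^{\psi^*}[\Phi(O_1,J_1)\circ\vartheta_t]=\lim_{t\downarrow0}\EQ_0^{\psi^*}[r(X_tV)]=r(0).
\]
This is the identity in (ii). Finally, the bound $\EQ_x^{\psi,\beta}[T_1^n]\le n!\,c^n$ is uniform in $x$. So the moments of $T_1$ converge as $x\downarrow0$, and their limits determine the law.
\end{proof}

\section{Examples}

\begin{exa}[The spectrally negative case]
Let $\xi$ be spectrally negative, with paths that are not non-increasing, and let $\theta$ be the largest root of $\psi$. Then $\phi_+(\lambda)=\lambda+\theta$ and $\phi_-(u)=\psi(u)/(u-\theta)$. The admissible $\beta$ are those with $0\le\beta\le\theta$ and $\beta<\alpha$, and
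\[
\Sab\psi(u)=\frac{(u-\theta)(u+\alpha-\beta)}{(u-\beta)(u+\alpha-\theta)}\;\mathcal T_\alpha\psi(u).
\]
If $\theta<\alpha$ we may take $\beta=\theta$, and Theorem \ref{thm:main}(ii) is then the identity of \cite{KP}. In this case $G$ maps $e^{sx}$ to $(1-e^{(s+\alpha)x})/\psi(s+\alpha)$ on $N$. Put
\[
\mathcal I(z)=\sum_{n\ge0}\frac{z^n}{\psi(\alpha)\psi(2\alpha)\cdots\psi(n\alpha)}.
\]
Then $v(x)=\mathcal I(qe^{\alpha x})/\mathcal I(q)$ solves $v+qGv=1$ on $N$. For small $q$ the only bounded solution is $\sum_n(-q)^nG^n1$. By \eqref{eq:kac} and analytic continuation we recover the Laplace transform $1/\mathcal I(qa^\alpha)$ found in \cite{Pa,KP}.

If $0<\beta<\theta\wedge\alpha$, the process leaves $0$ by a jump and
\[
\phi_+^*(\lambda)=\lambda+(\theta-\beta)\frac{\lambda}{\lambda+\beta}.
\]
The second L\'evy process therefore has positive jumps, although $\xi$ has none. This gives identities from the origin in the range $\theta\ge\alpha$ as well, where no extension leaves $0$ continuously.
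\end{exa}

\begin{exa}[Isotropic stable processes]
Let $0<\alpha<2$, and let $Z$ be the L\'evy process in $\R^d$ with $\E[e^{i\langle z,Z_t-Z_0\rangle}]=e^{-t|z|^\alpha}$. The L\'evy exponent associated with $|Z|$ is
\[
\psi_d(u)=-b(-u)\,b(u+d-\alpha),\qquad b(\lambda)=2^{\alpha/2}\,\frac{\Gamma((\lambda+\alpha)/2)}{\Gamma(\lambda/2)};
\]
see \cite{CPP} and \cite[Chapter 5]{KyPa}. The beta integral gives
\begin{equation}\label{eq:b}
\frac{b(\lambda)}{\lambda}=\frac{2^{\alpha/2}}{\Gamma(1-\alpha/2)}\int_0^\infty e^{-(\lambda+\alpha)y}(1-e^{-2y})^{-\alpha/2}\,dy,
\end{equation}
so $b$ is a Bernstein function.

If $d\ge\alpha$, then $\phi_+=b$ and $\phi_-=b(\cdot+d-\alpha)$, condition \eqref{eq:E} holds, and $\beta=0$. If $d=1<\alpha$, then $Z$ hits $0$ and its inverse local time has index $1-1/\alpha$. Thus $|Z|$ is the recurrent extension with $\beta=\alpha-1$. In this case
\[
\phi_-(\lambda)=\frac{\lambda}{\lambda-\beta}\,b(\lambda-\beta),\qquad\phi_+(\lambda)=\phi_-(\lambda+\beta),
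\]
by (F1), since these are Bernstein functions by \eqref{eq:b}. In both cases $\phi_+^*=b$ and $\phi_-^*=b(\cdot+d)$. Hence
\[
\Sab\psi_d=\psi_{d+\alpha},
\]
and $V^2$ has the beta law with parameters $(d/2,\alpha/2)$.

For real $D>\alpha$, the exponent $\psi_D$ belongs to the process $Y_t=\rho_{2\sigma_t}$. Here $\rho$ is a Bessel process of dimension $D$, and $\sigma$ is an independent subordinator with Laplace exponent $\lambda^{\alpha/2}$. To see this, recall that $\sigma$ has potential density $s^{\alpha/2-1}/\Gamma(\alpha/2)$ and that
\[
\EQ_x[e^{-\lambda\rho_{2s}^2}]=(1+4\lambda s)^{-D/2}e^{-\lambda x^2/(1+4\lambda s)}.
\]
Integrate against this density and against $\lambda^{(\alpha-u)/2-1}/\Gamma((\alpha-u)/2)$. This gives
\[
\EQ_x\int_0^\infty Y_t^{u-\alpha}dt=-\frac{x^u}{\psi_D(u)},\qquad x>0,\quad\alpha-D<u<0.
\]
By scaling, the left-hand side is infinite for $x=0$, so $Y$ does not hit $0$. By \eqref{eq:lamperti} it therefore equals $x^u\int_0^\infty\E_0[e^{u\xi_t}]dt$, which identifies the exponent.

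Thus \eqref{eq:ct} holds for stable processes, with $d+2$ replaced by $d+\alpha$. For $\alpha=1$ both dimensions are integers. If $Z^{(d)}$ is the isotropic Cauchy process in $\R^d$ issued from the origin, then for all $d\ge1$ and $a>0$,
\[
\inf\{t\ge0:|Z_t^{(d)}|>a\}\eqd\int_0^\infty\I_{\{|Z_t^{(d+1)}|\le a\}}\,dt.
\]
Here $V$ is the length of the projection on $\R^d$ of a uniform point of the unit sphere of $\R^{d+1}$. Part (i) of the theorem therefore has a geometric reading. For a Cauchy process in $\R^{d+1}$ with any rotation invariant initial law, the total time spent in the ball $\{|z|\le a\}$ has the law of the exit time from the circumscribed cylinder $\{z_1^2+\dots+z_d^2\le a^2\}$.
\end{exa}

\begin{exa}[Exponential positive jumps]
This example rules out two strengthenings of Theorem \ref{thm:main}(ii). Take $\beta=0$ and
\[
\psi(u)=\frac{u}{\alpha-u}-cu,\qquad c\le1/\alpha.
\]

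First let $0\le c\le1/\alpha$. Then $\phi_+(\lambda)=\lambda/(\lambda+\alpha)$ and $\phi_-(\lambda)=1-c\alpha+c\lambda$. So \eqref{eq:E} holds and
\[
\mathcal S_{\alpha,0}\psi(u)=\frac{u(1+cu)}{\alpha-u}.
\]
Since $U_+=\delta_0+\alpha\ell$ and $\phi_-^*(0)=1$, we have $G1=1$ on $N$. Moreover $Hh$ is constant on $N$, because overshoots are exponential with parameter $\alpha$. By \eqref{eq:kac}, from any starting point in $(0,1]$, and hence from $0$, the variables $T_1$ and $\alpha\log X_{T_1}$ are independent standard exponentials. This is so for every $c$ in the range, while the exponents $\mathcal S_{\alpha,0}\psi$ are all different. Hence the identity from the origin, even in its joint form, does not determine the second process.

Now let $c<0$. Then $\xi$ is a subordinator with drift $|c|$, and \eqref{eq:E} again holds. Under $\Q_0^\psi$ we have $X_t^\alpha\ge\alpha|c|t$, so $T_1$ is bounded. It is not constant, because from any $x\in(0,1]$ the process jumps above $1$ at rate $x^{-\alpha}x^\alpha=1$. A bounded non-constant random variable is not infinitely divisible. The self-decomposability proved in \cite{KP} therefore fails in general once positive jumps are allowed.
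\end{exa}

\end{document}
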